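\documentclass[a4paper,10pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Fg}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the growth theorem for\\ unscaled paths of branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\subsection*{Abstract}
We give a short proof of the theorem of Harris and Roberts on the number of particles in a branching Brownian motion that stay within distance $L(t)$ of a path $f(t)$. It uses two moments of one martingale, the probability that Brownian motion crosses a straight line, and L\'evy's zero--one law. The extinction, survival and almost sure growth statements are proved under exactly the original hypotheses. The remaining statement, an asymptotic for the probability of survival up to time $t$, turns out to be false without a further hypothesis. We give a counterexample, and prove in its place an explicit estimate that holds for all $t$.

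\section{Introduction}

\noindent
How many particles of a branching Brownian motion (BBM) manage to follow a prescribed path for all time? To make the question precise, surround the path $f$ by a tube of radius $L(t)$ and discard each particle when it first touches the edge. Either the tube eventually empties, and we ask how unlikely a long survival is, or it does not, and we ask how fast its population grows.

Kesten \cite{kesten} studied questions of this kind for a single straight barrier. For paths rescaled onto $[0,1]$, almost sure growth rates were given by Git \cite{git} and by Harris and Roberts \cite{hr_scaled}. Harris and Roberts also treated unscaled tubes, first of constant radius \cite{hr_const} and then of variable radius \cite{hr}. The main theorem of \cite{hr} is the subject of this article.

The hard part of that theorem is that the expected growth occurs \emph{almost surely on survival}. A martingale argument gives it with positive probability, but the process might conceivably survive with all of its particles pressed against the edges, where each has very little chance of founding a large family. For a straight strip, Harris, Hesse and Kyprianou \cite{hhk} exclude this by a short argument that relies on time-homogeneity. For a general tube, the proof in \cite[Section 6]{hr} uses spine decompositions to find a favourable region of the tube, and shows that this region nearly fills the tube for a positive proportion of the time. It then proves an exponential bound on Brownian occupation times, deduces that every surviving particle spends a long time in the region, and counts the births that occur there. We know of no other proof in this generality.

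\vspace{3mm}

Our observation is that particles near the edge need not be excluded at all. Such a particle is unlikely to found a large family, but it is \emph{comparably} unlikely to found a surviving one. Indeed, there are arbitrarily large deterministic times at which, for a particle at distance $d$ from the edge, both probabilities are of order $d\wedge1$. At these times the conditional probability of growth is therefore at least a fixed multiple of the conditional probability of survival, whatever the configuration of particles, and L\'evy's zero--one law finishes the proof. We need no spines, changes of measure, occupation times or counts of births. The special times need not have positive density, and we never have to identify survival with the positivity of a martingale limit.

Several ingredients are borrowed. The martingale is that of \cite{hr} (see also Novikov \cite{novikov} for a single Brownian motion), as is the device of widening the tube to get upper bounds. Inner tubes of bounded radius, and times at which an integrated growth rate attains its future minimum, both appear in more elaborate forms in \cite[Section 6]{hr}. Our second moment calculation is an instance of the many-to-two formula \cite{hr_few}. The principle that two survival events agree when their probabilities are uniformly comparable is known for Galton--Watson processes with countably many types; see Bertacchi, Braunsteins, Hautphenne and Zucca \cite[Section 4]{bbhz}. We prove what we use of all of these. The new step is the two-sided comparison up to the edge of the tube, in Lemmas \ref{surv_lem} and \ref{growth_lem}.

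One assertion of the original theorem cannot be proved, because it is false as stated: the limit for the probability of survival up to time $t$ can fail for tubes that alternate between subcritical and very long critical stretches. Section \ref{main_sec} gives the corrected statement and Section \ref{ex_sec} the counterexample. The proof of the theorem occupies Sections \ref{setup_sec} to \ref{surv_sec}. We do not discuss the separate results of \cite{hr} on critical tubes.

\section{Main results}\label{main_sec}

\subsection{Initial definitions}

Our BBM starts from one particle at $0$. Particles move as independent standard Brownian motions, and each splits into two at rate $r>0$. Write $N(t)$ for the population at time $t$ and, for $u\in N(t)$ and $s\leq t$, write $X_u(s)$ for the position at time $s$ of $u$ or its ancestor.

A \emph{tube} is a pair $(g,\ell)$ of twice continuously differentiable functions on $[0,\infty)$ with $\ell>0$. To a tube we attach the three functions
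\[\rho_{g,\ell} := r - \frac{g'^2}{2} - \frac{\pi^2}{8\ell^2} + \frac{\ell'}{2\ell},\qquad
k_{g,\ell} := |g'|\ell + \frac12|\ell'|\ell,\qquad
\kappa_{g,\ell} := |g''|\ell + \frac12|\ell''|\ell.\]
Fix a tube $(f,L)$, put $\rho:=\rho_{f,L}$, and let
\[R(t):=\int_0^t\rho(s)\,ds,\qquad E(t):=k_{f,L}(t)+\int_0^t\kappa_{f,L}(s)\,ds,\qquad S:=\liminf_{t\to\infty}\frac{R(t)}{t}.\]
Our standing assumptions are the \emph{usual conditions} of \cite{hr}, namely
\[f(0)=0,\qquad E(t)=o(t),\qquad S\in(-\infty,\infty).\]
We also set $R_*(t):=\inf_{s\leq t}R(s)$ and $E^*(t):=\sup_{s\leq t}E(s)$, and note that $E^*(t)=o(t)$. The objects of interest are
\[\hat N(t):=\{u\in N(t): |X_u(s)-f(s)|<L(s)\ \ \forall s\leq t\}\]
and $\Upsilon:=\inf\{t:\hat N(t)=\emptyset\}$. The event $\{\Upsilon=\infty\}$ is called \emph{survival}.

\subsection{The main theorem}

\begin{thm}\label{mainthm}
\begin{enumerate}[(a)]
\item There is a constant $C$ such that, for all $t\geq0$,
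\begin{equation}\label{ld}
\bigl|\log\Pb(\hat N(t)\neq\emptyset)-R_*(t)\bigr|\leq 4E^*(t)+\log(1+t)+C.
\end{equation}
\item If $S<0$ then $\Upsilon<\infty$ almost surely. Moreover
\begin{equation}\label{ratio}
\frac{\log\Pb(\hat N(t)\neq\emptyset)}{R_*(t)}\longrightarrow1
\end{equation}
as $t\to\infty$ through any set of times on which $E^*(t)+\log t=o(|R_*(t)|)$.
\item If $S>0$ then $\Pb(\Upsilon=\infty)>0$, and almost surely on survival
\[\frac{\log|\hat N(t)|}{R(t)}\longrightarrow1.\]
\end{enumerate}
\end{thm}

Parts (b) and (c) are Theorem 1 of \cite{hr}, except that (\ref{ratio}) is asserted there with no restriction on the times. Our restriction is void whenever $\limsup R_*(t)/t<0$, and in particular when $R(t)/t$ converges to a negative limit. The argument in \cite[Section 5.1]{hr} divides errors of size $o(t)$ by $R_*(t)$, and so implicitly uses $\limsup R_*(t)/t<0$. The hypothesis $S<0$ makes $|R_*(t)|$ of order $t$ only along a subsequence, and Example \ref{counter} shows that this is not enough.

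\section{Examples}\label{ex_sec}

\begin{ex}\label{strip}
For $f(t)=\lambda t$ and constant $L$, the rate $\rho=r-\lambda^2/2-\pi^2/8L^2$ is constant and $E$ is bounded. If $\rho<0$ then (\ref{ld}) reads $\log\Pb(\hat N(t)\neq\emptyset)=\rho t+O(\log t)$. It is also known that if $\rho=0$ then the process dies out almost surely, from any starting point in the tube \cite[Theorem 1]{hhk}. We use this fact only in the next example.
\end{ex}

\begin{ex}[The unrestricted limit (\ref{ratio}) can fail]\label{counter}
Let $L\equiv1$ and $r=1/2+\pi^2/8$, so that $\rho=(1-f'^2)/2$. Take times $b_1=1$ and $b_{n+1}>2b_n+2$, to be specified below. Let $f(0)=0$, and let $f'$ be a smooth function equal to $1$ outside the intervals $[b_n,2b_n+2]$. On each of these intervals, $f'$ increases to $2$ in one unit of time, stays there for time $b_n$, and decreases to $1$ in one unit of time.

We have $E(t)\leq2+2n$ for $t\leq b_{n+1}$, and $b_n\geq2^{n-1}$, so $E(t)=o(t)$. Also $-3/2\leq\rho\leq0$ and $R(2b_n+2)\leq-3b_n/2$, so $-3/2\leq S\leq-3/4$. Thus the usual conditions hold with $S<0$. The function $R_*=R$ is constant and negative on $[2b_n+2,b_{n+1}]$.

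Suppose that $b_1,\ldots,b_n$ have been chosen. If $f'$ remained equal to $1$ forever after time $2b_n+2$, then $\Pb(\hat N(t)\neq\emptyset)$ would tend to zero by Example \ref{strip}. This probability depends only on the tube up to time $t$, so we can choose $b_{n+1}$ large enough that
\[\log\Pb(\hat N(b_{n+1})\neq\emptyset)\leq nR(2b_n+2)=nR_*(b_{n+1}).\]
The ratio in (\ref{ratio}) is then at least $n$ at time $b_{n+1}$, and so is unbounded.
\end{ex}

\section{The martingale setup}\label{setup_sec}

Let $(\Fg_t)$ be the natural filtration of the BBM, and let $B$ be a standard Brownian motion. Under $\Pb_{a,x}$ the BBM starts at time $a$ from one particle at $x$, and $\hat N(t)$ and $\Upsilon$ are defined by imposing the tube from time $a$ onwards. We use two standard facts. The first is the many-to-one formula: for a non-negative measurable path functional $F$,
\begin{equation}\label{mto}
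\Eb_{a,x}\Bigl[\sum_{u\in N(t)}F\bigl(X_u(s),\,a\leq s\leq t\bigr)\Bigr]=e^{r(t-a)}\,\Eb\bigl[F\bigl(x+B_{s-a},\,a\leq s\leq t\bigr)\bigr].
\end{equation}
The second is that, for $d,\nu>0$,
\begin{equation}\label{line}
\Pb(B_s<d+\nu s\ \ \forall s\geq0)=1-e^{-2\nu d}.
\end{equation}

Take any tube $(g,\ell)$ and a starting point $(a,x)$ with $|x-g(a)|<\ell(a)$. Write $Y_u(s):=X_u(s)-g(s)$ and
\[\psi(s,y):=g'(s)y+\frac{\ell'(s)}{2\ell(s)}y^2,\qquad \chi(s,y):=g''(s)y+\frac{\ell''(s)}{2\ell(s)}y^2.\]
If $u\in N(t)$ satisfies $|Y_u(s)|<\ell(s)$ for all $s\in[a,t]$, we give it the weight
\[w_u(t):=\cos\Bigl(\frac{\pi Y_u(t)}{2\ell(t)}\Bigr)\exp\Bigl(D_u(t)-\int_a^t\rho_{g,\ell}(s)\,ds\Bigr),\]
where
\[D_u(t):=\psi(t,Y_u(t))-\psi(a,Y_u(a))-\int_a^t\chi(s,Y_u(s))\,ds.\]
All other particles have weight zero. For a particle of positive weight,
\begin{equation}\label{Dbound}
|D_u(t)|\leq k_{g,\ell}(a)+k_{g,\ell}(t)+\int_a^t\kappa_{g,\ell}(s)\,ds,
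\end{equation}
and the first term on the right may be omitted if $x=g(a)$.

\begin{lem}\label{mg_lem}
Under $\Pb_{a,x}$, the process $Z(t):=\sum_{u\in N(t)}w_u(t)$, $t\geq a$, is a non-negative right-continuous martingale, with $Z(a)=\cos(\pi(x-g(a))/2\ell(a))$. If $b$ is a deterministic continuous function such that $w_u(s)\leq b(s)$ for all $s\in[a,t]$ and $u\in N(s)$, then
\[\Eb_{a,x}[Z(t)^2]\leq Z(a)\Bigl(b(t)+2r\int_a^tb(s)\,ds\Bigr).\]
\end{lem}

\begin{proof}
Let $c(t,y):=\cos(\pi y/2\ell(t))$ and $v:=\ell'y/\ell$. With subscripts denoting partial derivatives,
\[\psi_y=g'+v,\quad \psi_{yy}=\frac{\ell'}{\ell},\quad \psi_t=\chi-\frac{v^2}{2},\quad c_t=-vc_y,\quad c_{yy}=-\frac{\pi^2}{4\ell^2}c.\]
Hence $\phi:=e^\psi c$ satisfies
\[\phi_t+\tfrac12\phi_{yy}-g'\phi_y=(\rho_{g,\ell}-r+\chi)\phi.\]
By It\^o's formula, $e^{r(t-a)}$ times the weight of a single Brownian path is a local martingale; note that $\phi$ vanishes at the edges of the tube. It is bounded on compact time intervals by (\ref{Dbound}), so it is a martingale. By (\ref{mto}) and the branching property, given $\Fg_s$ the descendants of $u\in N(s)$ have expected total weight $w_u(s)$ at each later time. Thus $Z$ is a martingale, and it is continuous between branching times.

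Now expand $Z(t)^2$ as a sum over ordered pairs of particles, and group the pairs of distinct particles by the branching event that separated them. Each particle $u$ branches at rate $r$. If it does so at time $s$, its two children found conditionally independent families, each of expected total weight $w_u(s)$ at time $t$. Therefore
\[\Eb_{a,x}[Z(t)^2]=\Eb_{a,x}\Bigl[\sum_{u\in N(t)}w_u(t)^2\Bigr]+2r\int_a^t\Eb_{a,x}\Bigl[\sum_{u\in N(s)}w_u(s)^2\Bigr]ds.\]
Finally, $\sum_uw_u(s)^2\leq b(s)Z(s)$, and $Z(s)$ has mean $Z(a)$.
\end{proof}

\section{Survival probabilities and an upper bound on growth}

\subsection{Controlling the error terms}

We collect all of our error terms in the single function
\[\omega:=|f''|L+|L''|L+L'^2+|f'L'|+|L'|/L.\]

\begin{lem}\label{err_lem}
We have $\int_0^t\omega=o(t)$. Also, there is a constant $C_0$ such that $\int_0^t\pi^2/4L^2\leq C_0t$ for all $t\geq0$.
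\end{lem}

\begin{proof}
The first two terms of $\omega$ have integral at most $2E(t)=o(t)$. For the third,
\[\int_0^tL'^2=L'(t)L(t)-L'(0)L(0)-\int_0^tL''L\leq2E(t)+2E(0)=o(t).\]
By Cauchy--Schwarz it follows that $L(t)=o(t)$. Since $S>-\infty$, we deduce that
\[\int_0^t\Bigl(\frac{f'^2}{2}+\frac{\pi^2}{8L^2}\Bigr)=rt+\frac12\log\frac{L(t)}{L(0)}-R(t)\]
is $O(t)$ as $t\to\infty$. With continuity on compact intervals, this gives $C_0$. By Cauchy--Schwarz again, each of the last two terms of $\omega$ has integral at most $\sqrt{O(t)\,o(t)}=o(t)$.
\end{proof}

\subsection{Two applications of the martingale}

\begin{prop}\label{upper_prop}
The estimate (\ref{ld}) holds, and almost surely
\[\limsup_{t\to\infty}\frac{\log|\hat N(t)|-R(t)}{t}\leq0.\]
\end{prop}

\begin{proof}
Apply Lemma \ref{mg_lem} to the tube $(f,L)$, started from $(0,0)$. By (\ref{Dbound}), all weights up to time $t$ are at most $e^{-R_*(t)+E^*(t)}$. So, by Cauchy--Schwarz,
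\[\Pb(\hat N(t)\neq\emptyset)\geq\Pb(Z(t)>0)\geq\frac{1}{\Eb[Z(t)^2]}\geq\frac{e^{R_*(t)-E^*(t)}}{1+2rt}.\]
This is one half of (\ref{ld}).

Next take $\delta\in(0,1]$, and let $Z_\delta$ be the martingale of the wider tube $(f,(1+\delta)L)$, started from $(0,0)$. The rate of this tube is at most $\rho+\delta\pi^2/4L^2$. For $u\in\hat N(t)$, the cosine in the weight is at least $\cos(\pi/(2+2\delta))\geq\delta/2$, and $|D_u(t)|\leq4E(t)$ by (\ref{Dbound}). Thus
\begin{equation}\label{wide}
|\hat N(t)|\leq\frac2\delta Z_\delta(t)\exp\bigl(R(t)+C_0\delta t+4E(t)\bigr).
\end{equation}
The non-negative martingale $Z_\delta$ has a finite limit almost surely, so the $\limsup$ in the statement is at most $C_0\delta$. Let $\delta\downarrow0$ along a sequence.

Finally, choose $s\leq t$ with $R(s)=R_*(t)$, and take expectations in (\ref{wide}) at time $s$ with $\delta=1/(1+t)$. This gives the other half of (\ref{ld}):
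\[\Pb(\hat N(t)\neq\emptyset)\leq\Eb|\hat N(s)|\leq2(1+t)\exp\bigl(R_*(t)+C_0+4E^*(t)\bigr).\qedhere\]
\end{proof}

\section{Showing that survival implies growth}\label{surv_sec}

Suppose now that $S>0$, and fix $\eta\in(0,S/2)$. Constants in this section depend only on $r$ and $\eta$.

\begin{defn}
Let
\[H(t):=\int_0^t(\rho-2\eta-13\omega)\qquad\hbox{and}\qquad A:=\bigl\{|\hat N(t)|\geq e^{H(t)}\hbox{ for all large }t\bigr\}.\]
A time $a$ is \emph{good} if $H(t)\geq H(a)$ for all $t\geq a$.
\end{defn}

Clearly $A\subseteq\{\Upsilon=\infty\}$. By Lemma \ref{err_lem}, $H(t)=R(t)-2\eta t+o(t)$, which tends to infinity. So $H$ attains its minimum over each interval $[n,\infty)$, and there are arbitrarily large good times.

The integrand of $H$ is at most $r-(f'^2+L'^2)/2$. Hence if $a$ is good then $\int_a^t(f'^2+L'^2)\leq2r(t-a)$ for all $t\geq a$. By Cauchy--Schwarz, and then letting $t\downarrow a$,
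\begin{equation}\label{slope}
\int_a^t(|f'|+|L'|)\leq2\sqrt r\,(t-a)\quad\forall t\geq a,\qquad\quad|f'(a)|+|L'(a)|\leq2\sqrt r.
\end{equation}

In the next two lemmas, $a$ is a good time and $x$ is any point of the tube at that time. We write $d:=L(a)-|x-f(a)|>0$ for its distance from the edge. The first lemma holds because survival requires the avoidance of a straight line.

\begin{lem}\label{surv_lem}
There is a constant $C_1$ such that $\Pb_{a,x}(\Upsilon=\infty)\leq C_1(d\wedge1)$.
\end{lem}

\begin{proof}
By symmetry we may suppose that $x+d$ is on the upper edge. By (\ref{slope}), at time $a+s$ this edge is at or below $x+d+2\sqrt r\,s$. So (\ref{mto}) gives
\[\Pb_{a,x}(\Upsilon=\infty)\leq\Eb_{a,x}|\hat N(a+1)|\leq e^r\,\Pb(G),\]
where $G:=\{B_s<d+2\sqrt r\,s\ \ \forall s\leq1\}$. Put $\nu:=2\sqrt r+1$. On $G$, the path $B$ stays below the line $d+\nu s$ until time $1$, and is then at least $1$ below it. By the Markov property and two uses of (\ref{line}),
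\[\Pb(G)\,(1-e^{-2\nu})\leq1-e^{-2\nu d}\leq2\nu d.\]
Thus $\Pb(G)\leq4\nu d$, and we may take $C_1=4\nu e^r\geq1$.
\end{proof}

For the matching lower bound we use the second moment. The error (\ref{Dbound}) is large when the tube is wide, so we work in an inner tube of bounded radius, placed to suit $x$.

\begin{lem}\label{growth_lem}
There is a constant $c_1>0$ such that $\Pb_{a,x}(A)\geq c_1(d\wedge1)$.
\end{lem}

\begin{proof}
Define $\eps>0$ by $\pi^2\eps^2/8=\eta$, and for $\theta\in[-1,1]$ let
\[\ell:=(L^{-2}+\eps^2)^{-1/2},\qquad g:=f+\theta(L-\ell).\]
Then $\ell<L\wedge\eps^{-1}$, and the tube $(g,\ell)$ lies inside $(f,L)$. Let $Z$ be its martingale, started from $(a,x)$, with $\theta$ chosen as follows. If $|x-f(a)|\leq L(a)-\ell(a)$, choose $\theta$ so that $g(a)=x$; then $Z(a)=1$. Otherwise let $\theta$ be the sign of $x-f(a)$; then $|x-g(a)|=\ell(a)-d$, and $Z(a)=\sin(\pi d/2\ell(a))\geq\eps d$. In both cases
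\begin{equation}\label{start}
Z(a)\geq(\eps d)\wedge1.
\end{equation}

We next bound the weights. With $h:=\ell/L=(1+\eps^2L^2)^{-1/2}$, we have $\ell'=h^3L'$ and $\ell''=h^3L''-3\eps^2Lh^5L'^2$. Since $h\leq1$ and $\eps Lh\leq1$,
\[|\ell'|\leq|L'|,\qquad|g'-f'|\leq|L'|,\qquad\Bigl|\frac{\ell'}{\ell}-\frac{L'}{L}\Bigr|\leq\frac{|L'|}{L},\]
\[|\ell''|\ell\leq|L''|L+3L'^2,\qquad|g''|\ell\leq|f''|L+2|L''|L+3L'^2.\]
These inequalities, together with $\pi^2/8\ell^2=\pi^2/8L^2+\eta$, give
\[\rho_{g,\ell}\geq\rho-\eta-\omega,\qquad\kappa_{g,\ell}\leq5\omega,\qquad|g'\ell'|+\tfrac12\ell'^2\leq2\omega.\]
By differentiating $g'\ell$ and $\ell'\ell$, we see that
\[k_{g,\ell}(t)\leq k_{g,\ell}(a)+\int_a^t\bigl(\kappa_{g,\ell}+|g'\ell'|+\tfrac12\ell'^2\bigr)\leq k_{g,\ell}(a)+7\int_a^t\omega,\]
while $k_{g,\ell}(a)\leq3\sqrt r/\eps$ by (\ref{slope}). So (\ref{Dbound}) yields $|D_u(t)|\leq6\sqrt r/\eps+12\int_a^t\omega$. Setting $K:=e^{6\sqrt r/\eps}$, we conclude that
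\begin{equation}\label{weights}
w_u(t)\leq Ke^{-(H(t)-H(a))-\eta(t-a)}\leq Ke^{-\eta(t-a)},
\end{equation}
where the last step holds because $a$ is good.

By Lemma \ref{mg_lem}, $\Eb_{a,x}[Z(t)^2]\leq Z(a)K(1+2r/\eta)$ for all $t\geq a$. Thus $Z$ converges almost surely and in $L^2$ to a limit $Z(\infty)$ with mean $Z(a)$, and by Cauchy--Schwarz
\[\Pb_{a,x}(Z(\infty)>0)\geq\frac{Z(a)}{K(1+2r/\eta)}.\]
Every particle of positive weight belongs to $\hat N(t)$. So when $Z(\infty)>0$, the first inequality in (\ref{weights}) gives
\[|\hat N(t)|e^{-H(t)}\geq K^{-1}e^{-H(a)}e^{\eta(t-a)}Z(t)\longrightarrow\infty,\]
and $A$ occurs. The lemma now follows from (\ref{start}).
\end{proof}

\begin{prop}\label{surv_prop}
We have $\Pb(A)>0$, and $A$ occurs almost surely on survival.
\end{prop}

\begin{proof}
Let $a$ be good. By (\ref{ld}), $\hat N(a)$ is non-empty with positive probability, so Lemma \ref{growth_lem} shows that $\Pb(A)>0$.

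Now condition on $\Fg_a$, and list the particles of $\hat N(a)$ as $u_1,\ldots,u_n$. Their families are independent. Let $G_i$ be the event that the family of $u_i$ survives in the tube, and let $A_i\subseteq G_i$ be the event that this family by itself satisfies $A$. Lemmas \ref{surv_lem} and \ref{growth_lem} give $\Pb(A_i|\Fg_a)\geq c\,\Pb(G_i|\Fg_a)$, where $c:=c_1/C_1$. Decomposing according to the first family in the list that survives,
\begin{align*}
\Pb(A\,|\,\Fg_a)&\geq\sum_{i=1}^n\Pb(A_i|\Fg_a)\prod_{j<i}\Pb(G_j^c|\Fg_a)\\
&\geq c\sum_{i=1}^n\Pb(G_i|\Fg_a)\prod_{j<i}\Pb(G_j^c|\Fg_a)\;=\;c\,\Pb(\Upsilon=\infty\,|\,\Fg_a).
\end{align*}
Let $a\to\infty$ along a sequence of good times. L\'evy's zero--one law gives $\ind_A\geq c\,\ind_{\{\Upsilon=\infty\}}$ almost surely.
\end{proof}

It remains to assemble the pieces.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Part (a) is contained in Proposition \ref{upper_prop}.

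If $S<0$, there are times $t_n\to\infty$ with $R_*(t_n)\leq St_n/2$. By (\ref{ld}), $\Pb(\Upsilon=\infty)\leq\Pb(\hat N(t_n)\neq\emptyset)\to0$. Dividing (\ref{ld}) by $|R_*(t)|$ gives the rest of (b).

If $S>0$, Proposition \ref{surv_prop} shows that survival has positive probability, and that almost surely on survival
\[\liminf_{t\to\infty}\frac{\log|\hat N(t)|-R(t)}{t}\geq-2\eta.\]
Letting $\eta\downarrow0$ along a sequence and using Proposition \ref{upper_prop}, we obtain $\log|\hat N(t)|=R(t)+o(t)$ almost surely on survival. Since $R(t)\geq St/2$ for large $t$, this proves (c).
\end{proof}

\begin{thebibliography}{9}

\bibitem{bbhz}
D.~Bertacchi, P.~Braunsteins, S.~Hautphenne and F.~Zucca.
Extinction probabilities in branching processes with countably many types: a general framework.
arXiv:2011.10071.

\bibitem{git}
Y.~Git.
Almost sure path properties of branching diffusion processes.
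In \emph{S\'eminaire de Probabilit\'es XXXII}, Lecture Notes in Math.\ 1686, pages 108--127. Springer, 1998.

\bibitem{hhk}
S.C.~Harris, M.~Hesse and A.E.~Kyprianou.
Branching Brownian motion in a strip: survival near criticality.
\emph{Ann. Probab.}, 44(1):235--275, 2016. Numbering follows arXiv:1212.1444.

\bibitem{hr_const}
S.C.~Harris and M.I.~Roberts.
Branching Brownian motion: almost sure growth along unscaled paths.
arXiv:0811.1704.

\bibitem{hr_scaled}
S.C.~Harris and M.I.~Roberts.
Branching Brownian motion: almost sure growth along scaled paths.
arXiv:0906.0291.

\bibitem{hr}
S.C.~Harris and M.I.~Roberts.
The unscaled paths of branching Brownian motion.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 48(2):579--608, 2012. Statements and numbering refer to arXiv:1001.2471.

\bibitem{hr_few}
S.C.~Harris and M.I.~Roberts.
The many-to-few lemma and multiple spines.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 53(1):226--242, 2017.

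\bibitem{kesten}
H.~Kesten.
Branching Brownian motion with absorption.
\emph{Stochastic Process. Appl.}, 7(1):9--47, 1978.

\bibitem{novikov}
A.A.~Novikov.
On estimates and the asymptotic behavior of nonexit probabilities of a Wiener process to a moving boundary.
\emph{Math. USSR Sbornik}, 38(4):495--505, 1981.

\end{thebibliography}

\end{document}
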